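\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\title{An Erd\H os--Szekeres theorem for locally convex polygons\\ and geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Szekeres conjectured that any $2^{n-2}+1$ points in the plane in general position span a convex $n$-gon. A convex polygon is a closed polygon that turns left at every vertex and makes one full turn in all. We allow several full turns, and ask for more than $n-1$ vertices per turn. We prove that $2^{n-2}+O(n^2)$ points always span such a polygon, while $2^{n-2}$ points need not. If right turns are also allowed, each counted as the complementary left turn, then the threshold is exactly $2^{n-2}+1$.

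The proof bounds the chromatic number of an arbitrary geometric graph in terms of its closed polygons. It therefore also determines the corresponding Ramsey number for $q$-colored complete geometric graphs, which is $2^{q(n-2)}+1$. The conjecture itself, in which only one full turn is allowed, is not settled here.
\end{abstract}

\section{Introduction}

Esther Klein raised the following question, and its treatment by Erd\H os and Szekeres \cite{es} is one of the origins of Ramsey theory. Throughout, a \emph{point set} is a finite subset of the plane in general position.\footnote{That is, no line contains three of the points.}

\begin{problem}
\label{esn}
For $n\geq 3$, find the least integer $f(n)$ such that every point set of size $f(n)$ contains the vertices of a convex $n$-gon.
\end{problem}

\noindent Erd\H os and Szekeres \cite{es,es2} proved that
\begin{equation}
\label{f}
2^{n-2}+1\leq f(n)\leq {2n-4\choose n-2}+1,
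\end{equation}
and conjectured that the lower bound is the true value. This has been verified for $n\leq 6$ \cite{sp}. Suk \cite{suk} showed that $f(n)=2^{n+o(n)}$. The error term in the exponent was reduced to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach, and Tardos \cite{hmpt}, and recently to $O(n^{1/3})$ by Hu, Shao, and Shen \cite{hss}.

The exact value $2^{n-2}+1$ has been obtained in one relaxation of the problem. Baek and Balko \cite{bb} showed that it is the threshold for a \emph{split $n$-gon}, that is, a cap and a cup\footnote{A \emph{cup} (\emph{cap}) is a path running from left to right whose edges have increasing (decreasing) slopes.} with the same right endpoint and $n$ edges in total. They also proved the conjecture for the class of decomposable sets. The left endpoints of a split $n$-gon are unrelated, so the configuration need not close up. Closing it is where the known bounds on $f(n)$ incur their losses.

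Here we keep the polygon closed, and instead let it wind more than once. A \emph{geometric graph} $G=(V,E)$ is a graph whose vertex set is a point set and whose edges are drawn as segments. A \emph{polygon} in $G$ is a cyclic sequence $Q=(p_1,\ldots,p_k)$, $k\geq 2$, in which consecutive vertices are adjacent. Vertices and sides may repeat, and sides may cross. We write $|Q|=k$. The \emph{turning angle} at $p_i$ is the angle in $(0,2\pi)$ through which $p_i-p_{i-1}$ must be rotated counterclockwise in order to point in the direction of $p_{i+1}-p_i$. The turning angles add up to $2\pi\omega(Q)$, where $\omega(Q)$ is a positive integer. If all of them are smaller than $\pi$, then $Q$ is \emph{locally convex}, and $\omega(Q)$ is its usual rotation number.

We call $Q$ an \emph{$n$-coil} if
$$|Q|>(n-1)\,\omega(Q).$$
For $n\geq 3$, the $n$-coils with $\omega(Q)=1$ are precisely the convex polygons with at least $n$ vertices, traversed counterclockwise. A point set \emph{spans} the polygons of the complete geometric graph on it.

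\begin{problem}
\label{coil}
Find the least integer $c(n)$ such that every point set of size $c(n)$ spans an $n$-coil, and the least integer $c^{\ast}(n)$ such that every point set of size $c^{\ast}(n)$ spans a locally convex $n$-coil.
\end{problem}

\noindent Clearly $c(n)\leq c^{\ast}(n)\leq f(n)$. Our main result shows that $c(n)$ equals the conjectured value of $f(n)$, and that $c^{\ast}(n)$ does so up to a lower-order additive term.

\begin{theorem}
\label{main}
For every $n\geq 3$, we have
$$c(n)=2^{n-2}+1\qquad\textnormal{and}\qquad 2^{n-2}+1\leq c^{\ast}(n)\leq 2^{n-2}+3n^2.$$
\end{theorem}

Every $n$-coil contains a split $n$-gon (see Section \ref{remarks}), so Theorem \ref{main} strengthens the upper bound of Baek and Balko for point sets. The lower bound comes from a recursive construction with a free choice at every step. Each sequence of choices gives $2^{n-2}$ points with no convex $n$-gon, so we also obtain another proof of the lower bound in (\ref{f}).

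Mubayi and Suk \cite{ms} combined Problem \ref{esn} with Ramsey's theorem by coloring the edges. They studied the least $N$ such that every $q$-coloring of a complete geometric graph on $N$ vertices has a monochromatic clique on $n$ points in convex position. Their lower bound is a $q$-fold product of the Erd\H os--Szekeres set, and has $2^{q(n-2)}$ points.\footnote{The exponent appears as $q(n-1)$ in \cite{ms}, where the size of the Erd\H os--Szekeres set is quoted as $2^{n-1}$.} We consider the same question for coils.

\begin{problem}
\label{ramseycoil}
Find the least integer $c(n_1,\ldots,n_q)$ such that, whenever the edges of a complete geometric graph on $c(n_1,\ldots,n_q)$ vertices are colored with $1,\ldots,q$, there is an $n_i$-coil with all sides of color $i$ for some $i$.
\end{problem}

\noindent In this setting a product construction is exactly optimal.

\begin{theorem}
\label{ramsey}
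For all $n_1,\ldots,n_q\geq 2$, we have
$$c(n_1,\ldots,n_q)=2^{(n_1-2)+\cdots+(n_q-2)}+1.$$
\end{theorem}

\noindent The upper bound, including the case $q=1$, is a consequence of the following statement about arbitrary geometric graphs.

\begin{theorem}
\label{chrom}
Let $n\geq 2$. Every geometric graph with no $n$-coil has chromatic number at most $2^{n-2}$, and this bound is best possible.
\end{theorem}

Our proof colors each vertex with a lattice path. Encodings of this kind, which record the lengths of cups and caps, were used by Moshkovitz and Shapira \cite{mosh}, by Baek and Balko \cite{bb}, and by Hu, Shao, and Shen \cite{hss}. The passage from a condition on closed walks to a potential on the vertices is classical, and appears for instance in Minty's coloring theorem \cite{minty}. The new step is to let the potential run around the whole circle of directions. The resulting paths are invariant under a glide reflection. This imposes a parity condition, and leaves exactly $2^{n-2}$ of them.

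We have not been able to force $\omega(Q)=1$, and our results give no new upper bound on $f(n)$ itself.

\section{Proof of the upper bounds}

Fix $n\geq 2$ and set $m=n-1$. We start with some notation. A real number $\theta$ is a \emph{direction} of an ordered pair $(p,q)$ of distinct points if $q-p$ is a positive multiple of $(\cos\theta,\sin\theta)$. The directions of $(p,q)$ form a coset of $2\pi\mathbb{Z}$, and adding $\pi$ to them gives the directions of $(q,p)$. By general position,
\begin{equation}
\label{gp}
\textnormal{no number is a direction of both $(r,p)$ and $(p,q)$.}
\end{equation}

An \emph{$m$-ranking} of a geometric graph $G=(V,E)$ is a family of functions $u_p:\mathbb{R}\rightarrow\mathbb{Z}$, one for each $p\in V$, with the following properties.

\begin{description}
\item[Property A:] $u_p$ is nondecreasing.
\item[Property B:] $u_p(\theta+2\pi)=u_p(\theta)+m$ for all $\theta$.
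\item[Property C:] $u_q(\theta)\geq u_p(\theta)+1$ whenever $pq\in E$ and $\theta$ is a direction of $(p,q)$.
\end{description}

A \emph{lattice path} is a two-way infinite path in $\mathbb{Z}^2$ whose steps are $(1,0)$ (east) and $(0,1)$ (north). The \emph{level} of $(x,y)$ is $x+y$. A lattice path has one vertex on each level, and any two of its vertices are comparable in the coordinatewise order. Let
$$T(x,y)=(y,x+m).$$
This map raises the level by $m$ and interchanges east and north steps. A lattice path is \emph{periodic} if it is invariant under $T$. Note that any finite path of east and north steps from a vertex $z$ to $T(z)$ extends to a unique periodic path, namely the union of its images under all integer powers of $T$.

\begin{lemma}
\label{count}
There are exactly $2^{m-1}$ periodic paths.
\end{lemma}

\begin{proof}
Let $(-j,j)$ be the vertex of a periodic path on level $0$. The path is determined by its part from $(-j,j)$ to $T(-j,j)=(j,m-j)$, and this part can be chosen freely. It has $2j$ east steps and $m-2j$ north steps. Hence the number of periodic paths is $\sum_{j}{m\choose 2j}=2^{m-1}$.
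\end{proof}

\begin{lemma}
\label{color}
A geometric graph with an $m$-ranking has chromatic number at most $2^{m-1}$.
\end{lemma}

\begin{proof}
For each vertex $p$, set
$$\gamma_p(\theta)=\bigl(u_p(\theta),\,u_p(\theta+\pi)\bigr).$$
By Property A, both coordinates are nondecreasing in $\theta$. By Property B, we have $\gamma_p(\theta+\pi)=T(\gamma_p(\theta))$. Therefore the points $\gamma_p(\theta)$, $0\leq\theta\leq\pi$, lie on a path of east and north steps from $\gamma_p(0)$ to $T(\gamma_p(0))$. Choose such a path and extend it to a periodic path $\Gamma_p$. Then $\gamma_p(\theta)\in\Gamma_p$ for every real $\theta$.

Now let $pq$ be an edge, and let $\theta$ be a direction of $(p,q)$. Since $\theta+\pi$ is a direction of $(q,p)$, Property C gives
$$u_q(\theta)>u_p(\theta)\qquad\textnormal{and}\qquad u_q(\theta+\pi)<u_p(\theta+\pi).$$
So $\gamma_p(\theta)$ and $\gamma_q(\theta)$ are incomparable, and $\Gamma_p\neq\Gamma_q$. Thus $p\mapsto\Gamma_p$ is a proper coloring, and Lemma \ref{count} bounds the number of colors.
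\end{proof}

We will obtain rankings from walks. A \emph{walk} in $G$ consists of vertices $p_0,\ldots,p_k$, where $k\geq 1$, together with real numbers $\theta_1<\cdots<\theta_k$, such that $p_{i-1}p_i\in E$ and $\theta_i$ is a direction of $(p_{i-1},p_i)$ for every $i$. We say that the walk \emph{arrives} at $p_k$ \emph{at time} $\theta_k$, and that its \emph{value} is
$$k+m\left\lfloor\frac{\theta_1}{2\pi}\right\rfloor.$$
Appending a side raises the value by $1$, and adding $2\pi$ to all of the $\theta_i$ raises it by $m$. A walk is \emph{gentle} if $\theta_{i+1}-\theta_i<\pi$ for all $i$.

\begin{lemma}
\label{bounded}
If $G=(V,E)$ has no $n$-coil, then every walk that arrives at time $\theta$ has value at most $2|E|+m\theta/2\pi$. If $G$ has no locally convex $n$-coil, then the same bound holds for every gentle walk.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}
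\label{span}
k\leq 2|E|+\frac{m(\theta_k-\theta_1)}{2\pi},
\end{equation}
and we use induction on $k$. The inequality is clear when $k\leq 2|E|$. Otherwise there are $i<j$ with $(p_{i-1},p_i)=(p_{j-1},p_j)$. Then $Q=(p_i,\ldots,p_{j-1})$ is a polygon, and its turning angle at $p_t$ is at most $\theta_{t+1}-\theta_t$ for $i\leq t<j$. Hence $2\pi\omega(Q)\leq\theta_j-\theta_i$, and $Q$ is locally convex if the walk is gentle. In either case $Q$ is not an $n$-coil, so
\begin{equation}
\label{loop}
j-i=|Q|\leq m\,\omega(Q)\leq\frac{m(\theta_j-\theta_i)}{2\pi}.
\end{equation}
Delete $p_{i+1},\ldots,p_j$ and $\theta_{i+1},\ldots,\theta_j$ from the walk, and subtract $\theta_j-\theta_i\in 2\pi\mathbb{Z}$ from all later directions. The result is a walk with $k-(j-i)$ sides, whose last and first directions differ by $(\theta_k-\theta_1)-(\theta_j-\theta_i)$. It is gentle if the original walk was. Adding (\ref{loop}) to the induction hypothesis for this walk gives (\ref{span}).
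\end{proof}

\noindent\textbf{Proof of the upper bounds in Theorems \ref{ramsey} and \ref{chrom}.} Let $G$ be a geometric graph with no $n$-coil. We may assume that $G$ has no isolated vertices. Let $u_p(\theta)$ be the largest value of a walk that arrives at $p$ at time at most $\theta$. Such walks exist, and the maximum is finite by Lemma \ref{bounded}. Properties A and B are immediate.

For Property C, let $\theta$ be a direction of $(p,q)$, where $pq\in E$, and take a walk attaining $u_p(\theta)$. By (\ref{gp}), it arrives at $p$ strictly before time $\theta$. So we can append the side $(p,q)$ with direction $\theta$, which gives $u_q(\theta)\geq u_p(\theta)+1$. Hence $G$ has an $m$-ranking, and its chromatic number is at most $2^{m-1}=2^{n-2}$ by Lemma \ref{color}.

Next, suppose that a $q$-colored complete geometric graph has no $n_i$-coil in color $i$ for any $i$. The graph formed by the edges of color $i$ has a proper vertex coloring with $2^{n_i-2}$ colors. Any two vertices are distinguished by at least one of these $q$ vertex colorings, so there are at most $\prod_i 2^{n_i-2}$ vertices. $\hfill\square$

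\medskip

In particular, $c(n)\leq 2^{n-2}+1$. For locally convex coils we may use only gentle walks, and then Property C can fail. We show that it fails at very few points.

\medskip

\noindent\textbf{Proof of the upper bound on $c^{\ast}(n)$ in Theorem \ref{main}.} Let $n\geq 3$, and let $P$ be a set of at least two points that spans no locally convex $n$-coil. Let $u_p(\theta)$ be the largest value of a gentle walk, in the complete geometric graph on $P$, that arrives at $p$ at time at most $\theta$. As before, this is well defined, and Properties A and B hold. Call a point $p$ \emph{exceptional} if $u_p(\theta-\pi)=u_p(\theta)$ for some $\theta$.

Suppose that $p$ is not exceptional, and let $\theta$ be a direction of $(p,q)$. Since $u_p(\theta)>u_p(\theta-\pi)$, a gentle walk attaining $u_p(\theta)$ arrives after time $\theta-\pi$. By (\ref{gp}), it arrives before time $\theta$. It therefore remains gentle when we append $(p,q)$, and so $u_q(\theta)\geq u_p(\theta)+1$. Thus the functions $u_p$ form an $m$-ranking of the complete graph on the points that are not exceptional. By Lemma \ref{color}, there are at most $2^{m-1}$ such points.

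It remains to count the exceptional points. For $h\in\{1,\ldots,m\}$, let $X_h$ be the set of points $p$ such that $u_p(\theta-\pi)=u_p(\theta)=h$ for some $\theta$. By Property B, every exceptional point lies in some $X_h$. Fix $h$. For $p\in X_h$, let $\alpha_p$ be the earliest time at which a gentle walk of value at least $h$ arrives at $p$. This time exists, because the possible arrival times form a discrete set and $u_p(\theta)\rightarrow-\infty$ as $\theta\rightarrow-\infty$. By the definition of $X_h$,
\begin{equation}
\label{plateau}
u_p(\theta)=h\qquad\textnormal{for all }\alpha_p\leq\theta\leq\alpha_p+\pi.
\end{equation}
Let $W_p$ be a gentle walk of value $h$ that arrives at $p$ at time $\alpha_p$.

\begin{observation}
\label{spread}
For distinct $p,q\in X_h$, we have $\alpha_q<\alpha_p+3\pi$.
\end{observation}

\begin{proof}
We find a gentle walk of value at least $h$ that arrives at $q$ before time $\alpha_p+3\pi$. If $W_p$ has only one side, then $h=1+m\lfloor\alpha_p/2\pi\rfloor$, and we may take the single side $(p,q)$ with its direction in $[\alpha_p,\alpha_p+2\pi)$.

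Otherwise, the last three vertices $a,b,p$ of $W_p$ form a counterclockwise triangle. We can therefore append the sides $(p,a)$ and $(a,b)$, keeping the walk gentle, and reach $b$ before time $\alpha_p+2\pi$. If $q\in\{a,b\}$, we are done. If not, then $q$ lies strictly to the left of at least one of the directed sides $(b,p)$, $(p,a)$, $(a,b)$. Stop the extended walk at the end of that side and go on to $q$. This last turn is smaller than $\pi$, so the walk is gentle and arrives before time $\alpha_p+3\pi$.
\end{proof}

\begin{observation}
\label{between}
Let $p,q\in X_h$ be distinct, with $\alpha_p\leq\alpha_q<\alpha_p+\pi$. Then $(q,p)$ has a direction in $[\alpha_p,\alpha_q)$. In particular, $\alpha_p\neq\alpha_q$.
\end{observation}

\begin{proof}
One of the pairs $(p,q)$ and $(q,p)$ has a direction $\theta\in[\alpha_p,\alpha_p+\pi)$. Suppose that it is $(p,q)$. Then $\theta\neq\alpha_p$ by (\ref{gp}), so appending $(p,q)$ to $W_p$ gives a gentle walk, and $u_q(\theta)\geq h+1$. Since $\theta<\alpha_q+\pi$, this contradicts (\ref{plateau}) and Property A for $q$.

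Hence $\theta$ is a direction of $(q,p)$. If $\theta\geq\alpha_q$, then $\alpha_q<\theta<\alpha_q+\pi$, again by (\ref{gp}). Appending $(q,p)$ to $W_q$ then gives $u_p(\theta)\geq h+1$, which contradicts (\ref{plateau}) for $p$.
\end{proof}

By Observation \ref{spread}, we can split $X_h$ into at most three parts, so that within each part the numbers $\alpha_p$ differ by less than $\pi$. By Observation \ref{between}, the points of one part can be listed as $p_1,\ldots,p_k$ with $\alpha_{p_1}<\cdots<\alpha_{p_k}$, and then $(p_i,p_{i+1})$ has a direction in $[\alpha_{p_i}+\pi,\alpha_{p_{i+1}}+\pi)$. These directions increase with $i$ and lie in an interval of length less than $\pi$. So, after a rotation, $p_1,\ldots,p_k$ is a cup, and in particular it is in convex position. A convex $n$-gon is a locally convex $n$-coil, and therefore $k\leq m$.

It follows that $|X_h|\leq 3m$ for each $h$, and so
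$$|P|\leq 2^{m-1}+3m^2<2^{n-2}+3n^2.$$
$\hfill\square$

\section{A lower bound construction}

In this section we reverse the argument of Lemma \ref{color}, and realize every periodic path by a point. We first check that a ranking rules out coils.

\begin{lemma}
\label{nocoil}
A geometric graph with an $m$-ranking has no $(m+1)$-coil.
\end{lemma}

\begin{proof}
Let $Q=(p_1,\ldots,p_k)$ be a polygon, with indices taken modulo $k$. Choose directions $\theta_i$ of $(p_{i-1},p_i)$ for $1\leq i\leq k+1$, so that $\theta_{i+1}-\theta_i$ is the turning angle at $p_i$. Then $\theta_{k+1}=\theta_1+2\pi\omega(Q)$. By Properties C and A,
$$u_{p_{i+1}}(\theta_{i+1})\geq u_{p_i}(\theta_{i+1})+1\geq u_{p_i}(\theta_i)+1$$
for $1\leq i\leq k$. Adding these inequalities and using Property B, we obtain $m\,\omega(Q)\geq k$.
\end{proof}

For a periodic path $\Gamma$ and an integer $s$, let $x_{\Gamma}(s)$ be the first coordinate of the vertex of $\Gamma$ on level $s$. Then $x_{\Gamma}$ is nondecreasing, and invariance under $T$ gives
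\begin{equation}
\label{glide}
x_{\Gamma}(s+m)=s-x_{\Gamma}(s)\qquad\textnormal{and}\qquad x_{\Gamma}(s+2m)=x_{\Gamma}(s)+m.
\end{equation}
Hence the function
$$u_{\Gamma}(\theta)=x_{\Gamma}\left(\left\lfloor\frac{m\theta}{\pi}\right\rfloor\right)$$
has Properties A and B.

\begin{lemma}
\label{realize}
For every nonempty family $\mathcal{F}$ of periodic paths, there is a point set $\{p_{\Gamma}:\Gamma\in\mathcal{F}\}$ of size $|\mathcal{F}|$ such that
\begin{enumerate}
\item the functions $u_{\Gamma}$ form an $m$-ranking of the complete geometric graph on this set, and
\item no pair of its points has a direction that is an integer multiple of $\pi/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\mathcal{F}|$, the case $|\mathcal{F}|=1$ being trivial. A periodic path is determined by its vertices on the levels $0,\ldots,m-1$. So if $|\mathcal{F}|\geq 2$, there are $s\in\{0,\ldots,m-1\}$ and $a\in\mathbb{Z}$ for which both of
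$$\mathcal{F}^-=\{\Gamma\in\mathcal{F}:x_{\Gamma}(s)\leq a\}\qquad\textnormal{and}\qquad\mathcal{F}^+=\{\Gamma\in\mathcal{F}:x_{\Gamma}(s)>a\}$$
are nonempty. Choose any such $s$ and $a$, and let $P^-$ and $P^+$ be point sets for $\mathcal{F}^-$ and $\mathcal{F}^+$.

Let $I$ be the open interval $(\pi s/m,\pi(s+1)/m)$. Translate $P^+$ by a long vector with direction in $I$, so that every pair $(p,q)\in P^-\times P^+$ has a direction in $I$. Only translations lying on finitely many lines create a collinear triple, so we may keep $P^-\cup P^+$ in general position. The second assertion now holds. Directions within $P^-$ and within $P^+$ are unchanged, so we need only check Property C for pairs with one point in each set.

Let $\Gamma\in\mathcal{F}^-$ and $\Gamma'\in\mathcal{F}^+$, and let $\theta\in I$ be a direction of $(p_{\Gamma},p_{\Gamma'})$. Then
$$u_{\Gamma'}(\theta)=x_{\Gamma'}(s)>x_{\Gamma}(s)=u_{\Gamma}(\theta).$$
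For the reverse pair, which has direction $\theta+\pi$, equation (\ref{glide}) gives
$$u_{\Gamma}(\theta+\pi)=s-x_{\Gamma}(s)>s-x_{\Gamma'}(s)=u_{\Gamma'}(\theta+\pi).$$
All other directions of these two pairs are covered by Property B.
\end{proof}

\noindent\textbf{Proof of the lower bounds in Theorems \ref{main}, \ref{ramsey}, and \ref{chrom}.} Apply Lemma \ref{realize} to the family of all periodic paths, with $m=n-1$. By Lemmas \ref{count} and \ref{nocoil}, we obtain a set $P(n)$ of $2^{n-2}$ points that spans no $n$-coil. Thus $c^{\ast}(n)\geq c(n)\geq 2^{n-2}+1$, and the complete geometric graph on $P(n)$ shows that Theorem \ref{chrom} is best possible.

For Theorem \ref{ramsey} we take a product, as in \cite{ms}. For a small $\varepsilon>0$, consider the points
$$p_1+\varepsilon p_2+\cdots+\varepsilon^{q-1}p_q,\qquad p_i\in P(n_i),$$
and move them very slightly into general position. Color each pair with the first index $i$ at which the two $q$-tuples differ. If these tuples have $i$-th entries $p_i$ and $p'_i$, then the directions of the pair tend to those of $(p_i,p'_i)$ as $\varepsilon\rightarrow 0$.

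The ranking of $P(n_i)$ is constant between consecutive multiples of $\pi/(n_i-1)$, and no pair in $P(n_i)$ has such a multiple as a direction. So if $\varepsilon$ is small enough, then giving each point the function attached to its $i$-th entry defines an $(n_i-1)$-ranking of the graph of color $i$. By Lemma \ref{nocoil}, this graph has no $n_i$-coil. There are $\prod_i2^{n_i-2}$ points, as required. $\hfill\square$

\section{Concluding remarks}
\label{remarks}

\noindent\textbf{Split polygons.} Choose coordinates in which no side of an $n$-coil $Q$ is vertical. Follow $Q$, rotating the direction counterclockwise at each vertex, and cut $Q$ each time the direction passes through the downward vertical. This divides $Q$ into $\omega(Q)$ pieces, one of which has at least $n$ sides. That piece consists of a cup traversed from left to right, followed by a cap traversed from right to left, where either may be a single point. It therefore contains a split $n$-gon. So a single coil yields a split $n$-gon for every generic choice of the vertical direction, and Theorem \ref{ramsey} yields monochromatic ones in $q$-colored graphs.

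\medskip

\noindent\textbf{Closing a coil.} One cannot deduce the Erd\H os--Szekeres conjecture from the equality $c(n)=2^{n-2}+1$ by extracting a convex $n$-gon from an arbitrary $n$-coil. To see this, let $k\geq 5$, and replace each side of a triangle by a very flat chain of $k$ edges that bulges inward. Traversed clockwise, the resulting polygon has $3k$ vertices and $\omega=2$. On the other hand, three points of one chain together with a point off that chain are never in convex position. Hence the largest convex polygon has only $k+1$ vertices. A proof of the conjecture along these lines would have to use the size of the point set once more.

Two intermediate questions remain. The conjecture implies that both have a positive answer.

\begin{problem}
Is $c^{\ast}(n)=2^{n-2}+1$ for every $n\geq 3$?
\end{problem}

\begin{problem}
Does every point set of size $2^{n-2}+1$ span a polygon $Q$ with $|Q|\geq n\,\omega(Q)$?
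\end{problem}

\noindent The second problem suggests a way to search for a counterexample to the conjecture. The proof of Lemma \ref{nocoil} applies unchanged to real-valued rankings, with a real number $m$ in Property B. Hence a set of more than $2^{n-2}$ points that has such a ranking with $m<n$ would contain no convex $n$-gon. Theorem \ref{chrom} shows that this is impossible for $m\leq n-1$, and leaves open the range $n-1<m<n$.

\end{document}
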